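# Cartan-decomposition subgroups of the simple Lie groups of real rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every simple Lie group $G$ of real rank two, we determine the closed, connected subgroups $H$ such that $G=CHC$ for some compact set $C$. For unipotent $H$, the answer is a list of six configurations, each involving at most three elements of the Lie algebra. This extends the theorems of H. Oh and D. Witte for $\mathrm{SL}(3,\mathbb R)$ and $\mathrm{SO}(2,n)$, and of A. Iozzi and D. Witte for $\mathrm{SU}(2,n)$. We also correct one of the Cartan projections stated for $\mathrm{SU}(2,n)$.

## 1. Introduction

**1.1. Definition** [OW]. A closed, connected subgroup $H$ of a Lie group $G$ is a *Cartan-decomposition subgroup* if $G=CHC$ for some compact $C\subset G$.

For such an $H$, only finite groups act properly discontinuously on $G/H$ (the Calabi–Markus phenomenon). In real rank one, every noncompact $H$ has this property. In real rank two, Oh and Witte [OW] classified these subgroups in $\mathrm{SL}(3,\mathbb R)$ and $\mathrm{SO}(2,n)$, and Iozzi and Witte [IW] classified them in $\mathrm{SU}(2,n)$, by matrix calculations. We treat all simple groups of real rank two. The new cases are
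$$\mathrm{Sp}(2,n),\ \ \mathrm{Sp}(4,\mathbb C),\ \ \mathrm{SO}^*(10),\ \ E_{6(-14)},\ \ \mathrm{SL}(3,\mathbb C),\ \ \mathrm{SL}(3,\mathbb H),\ \ E_{6(-26)},\ \ G_2(\mathbb R),\ \ G_2(\mathbb C).$$

**1.2. Notation.** Let $G=KAN$ be a connected, simple, linear Lie group of real rank two, with Weyl group $W$ and Cartan projection $\mu\colon G\to\mathfrak a^+$. The restricted root system has one of three types.

- $A_2$, with simple roots $\alpha,\beta$.
- $G_2$, with $\alpha$ short and $\beta$ long.
- $BC_2$, in which we include $B_2=C_2$. The roots are $\pm e_1\pm e_2$, $\pm2e_i$ and possibly $\pm e_i$. Put $\alpha=e_1-e_2$ and $\beta=e_2$, allowing $\mathfrak g_\beta=0$.

Write $\mathfrak g_{(\delta)}=\mathfrak g_\delta+\mathfrak g_{2\delta}$ and $U_{(\delta)}=\exp\mathfrak g_{(\delta)}$. The letter $\gamma$ always denotes $\alpha$ or $\beta$. In type $BC_2$, the components of $u\in\mathfrak n$ are
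$$\phi_u\in\mathfrak g_\alpha,\quad y_u\in\mathfrak g_\beta,\quad x_u\in\mathfrak g_{\alpha+\beta},\quad q_u\in\mathfrak g_{2\beta},\quad \eta_u\in\mathfrak g_{\alpha+2\beta},\quad p_u\in\mathfrak g_{2\alpha+2\beta}.$$

**1.3. Definition.** A subgroup $H$ *meets the $\gamma$-wall* if $\gamma(\mu(h_n))$ is bounded for some sequence $h_n\to\infty$ in $H$. Otherwise, $H$ *avoids* this wall.

We rely on the following reductions. The second rests on work of Benoist [B] and Kobayashi [Kb].

**1.4. Proposition** [OW, Lems. 2.3, 2.4, 2.8, 2.9, Prop. 3.24].

1. *For each closed, connected $H\subset G$, there are a compact subgroup $C$ and a closed, connected subgroup $H'$, conjugate into $AN$, with $CH=CH'$.*
2. *A connected $H\subset AN$ is a Cartan-decomposition subgroup if and only if $\dim H\ge2$ and $H$ meets both walls. This holds, in particular, if $HN=AN$.*
3. *If $H\subset AN$ is connected, $H\not\subset N$ and $HN\ne AN$, then, after conjugation, $\mathfrak h=\mathbb R(\lambda+\nu)\oplus\mathfrak u$. Here $0\ne\lambda\in\mathfrak a$, $\nu\in\mathfrak n$, $[\lambda,\nu]=0$, and $\mathfrak u=\mathfrak h\cap\mathfrak n$ is normalized by $\lambda$ and $\nu$. Either $\nu=0$ or $\nu\notin\mathfrak u$.*

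So the problem is to decide which walls $H$ meets.

**1.5. Definition.** The *characteristic* $c(u)\in\mathfrak a^+$ of a nonzero nilpotent $u$ is the dominant conjugate of the neutral element of an $\mathfrak{sl}_2$-triple through $u$.

Let $\delta,\epsilon$ be non-proportional roots at an obtuse angle, such that $\delta-\epsilon$ is not a root. Let $X\in\mathfrak g_\delta$ and $Y\in\mathfrak g_\epsilon$ be nonzero. By Serre's relations, $X$, $Y$ and their images under the Cartan involution generate a split simple algebra $\mathfrak s\supset\mathfrak a$. The centralizer of $X+Y$ in $\mathfrak s$ is spanned by $X+Y$ and a highest root vector of $\mathfrak s$. We call it a *Toeplitz plane*.

**1.6. Theorem.** *A connected subgroup $H$ of $N$ meets the $\gamma$-wall if and only if, after conjugation in $G$, its Lie algebra $\mathfrak h$ contains one of the following.*

1. *An element $u\neq0$ with $\gamma(c(u))=0$.*
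2. *A Toeplitz plane.*
3. *(Type $BC_2$ with $\gamma=\alpha$, or type $G_2$ with $\gamma=\beta$.) Elements $X+Y'$ and $Y$, where $0\ne X\in\mathfrak g_\delta$, $0\neq Y\in\mathfrak g_\epsilon$, $Y'\in\mathfrak g_\epsilon$, and $\delta\perp\epsilon$ are roots with $\delta$ shorter than $\epsilon$.*
4. *(Type $BC_2$, $\gamma=\alpha$.) Elements $u,v\in\mathfrak n$ and $(\operatorname{ad}\phi_u)^2q_v$, where $\phi_u,y_u,x_v$ are nonzero and $\phi_v=y_v=0$.*
5. *(Type $BC_2$, $\gamma=\beta$.) An element $u\in\mathfrak n$ with $\phi_u\neq0$, $q_u\ne0$, $y_u=0$, and a nonzero $z\in\mathfrak g_{\alpha+2\beta}+\mathfrak g_{2\alpha+2\beta}$.*
6. *(Type $BC_2$, $\gamma=\beta$, $\dim\mathfrak g_{2\beta}=1$.) Elements $u,v\in\mathfrak n$ and $z\in\mathfrak g_{\alpha+2\beta}+\mathfrak g_{2\alpha+2\beta}$, where $\phi_u,y_u,q_v$ are nonzero, $\phi_v=y_v=0$, and, for some $\psi\in\mathfrak g_\alpha$,*
$$x_v=[\psi,y_u],\qquad \eta_z=[\psi,q_v]+\tfrac1{12}(\operatorname{ad}y_u)^2\phi_u,\qquad [\psi,\eta_z]=\tfrac12(\operatorname{ad}\psi)^2q_v+\tfrac1{24}(\operatorname{ad}\phi_u)^2q_v.$$

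*Thus $H$ is a Cartan-decomposition subgroup if and only if one of these conditions holds for $\alpha$ and one holds for $\beta$.*

Below, (1)–(6) refer to these conditions, always up to conjugation.

**1.7. Corollary.** *Every unipotent Cartan-decomposition subgroup contains one whose Lie algebra has at most six generators. In type $A_2$, a connected unipotent subgroup is a Cartan-decomposition subgroup if and only if its Lie algebra contains a conjugate of a Toeplitz plane.*

For the other subgroups we need a matrix coefficient. Choose an irreducible representation $\rho_\gamma$ whose highest weight $\chi_\gamma$ is a positive multiple of the fundamental weight of $\gamma$, and whose highest weight space is a line [B, Lem. 2.3]. Let $\xi^+,\xi^-$ be highest and lowest weight vectors, and put
$$f_\gamma(g)=\langle\rho_\gamma(g)\xi^-,\xi^+\rangle .$$
In $\mathrm{SU}(2,n)$, $f_\alpha$ and $f_\beta$ have the same zeros as the upper-right entry and the upper-right $2\times2$ minor. Let $\Theta=\{\alpha,\beta\}$ in type $A_2$, and $\Theta=\{\gamma\}$ otherwise.

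**1.8. Theorem.** *Let $H$ be as in 1.4(3), with $\mathfrak u\ne0$. Then $H$ avoids the $\gamma$-wall if and only if, after conjugating and possibly negating $\lambda+\nu$, we have $\lambda\in\mathfrak a^+$, the eigenvalues of $\operatorname{ad}\lambda$ on $\mathfrak u$ are positive, and one of the following holds.*

- *(a) For each $\kappa\in\Theta$, we have $\kappa(\lambda)>0$, and $f_\kappa$ has no zero on $\exp\mathfrak u\setminus\{e\}$.*
- *(b) For some $\kappa\in\Theta$, we have $\kappa(\lambda)=0$ and $0\ne\nu\in\mathfrak g_{(\kappa)}$. Moreover $\mathfrak u\subset\mathfrak g_{(\delta)}$, where $\delta$ is given by the table.*

| type | $A_2$ | $BC_2$, $\gamma=\alpha$ | $BC_2$, $\gamma=\beta$ | $G_2$, $\gamma=\beta$ | $G_2$, $\gamma=\alpha$ |
|---|---|---|---|---|---|
| $\delta$ | $\alpha+\beta$ | $\alpha+\beta$ | $\alpha+2\beta$ | $3\alpha+2\beta$ | (b) does not occur |

Together with Proposition 1.4, these two theorems decide the question for every closed, connected subgroup.

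**1.9. Remark.** The semisimple groups $G_1\times G_2$ with both factors of real rank one are easy. A connected $H\subset AN$ is a Cartan-decomposition subgroup if and only if $\mathfrak h$ meets both $\mathfrak g_1$ and $\mathfrak g_2$ nontrivially. Sufficiency follows from the rank-one case. If $\mathfrak h\cap\mathfrak g_1=0$, then $H$ projects isomorphically onto a closed subgroup of the second factor, so $H$ avoids a wall.

**1.10. Remark.** For $\mathrm{SU}(2,n)$, Theorem 1.6 plays the role of Propositions 4.1 and 5.1 of [IW], whose division into cases we follow in type $BC_2$. We replace their matrix estimates by rescaling and the Bruhat decomposition. The relation between corner minors of Toeplitz matrices and Bruhat cells is classical (see [R]). Subgroups that avoid a wall are also called regular or divergent, and some of those in $\mathrm{SL}(3,\mathbb R)$ are studied in [KL, §5.4] and [DT].

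Unlike [OW] and [IW], we do not tabulate $\mu(H)$ for the subgroups that avoid a wall. Section 8 shows that no finite list of exponents does this for all $n$, even in $\mathrm{SU}(2,n)$. We make no claim in real rank greater than two.

Section 2 contains the general estimates, and Section 3 the formulas for type $BC_2$. Theorem 1.6 is proved in Sections 4–6, and Theorem 1.8 in Section 7. Section 8 gives the example just mentioned.

## 2. Preliminaries on Cartan-decomposition subgroups

**2.1. Notation.** Let $\gamma'$ be the other simple root, and define $\omega_\gamma\in\mathfrak a$ by $\gamma(\omega_\gamma)=1$ and $\gamma'(\omega_\gamma)=0$. Let $L_\gamma$ be the centralizer of $\omega_\gamma$, and $\mathfrak n_\gamma$ the sum of its positive eigenspaces. Let $s_\delta$ be the reflection in a root $\delta$, let $w_0$ be the longest element of $W$, and let $B^-=MAN^-$. Write $t^\lambda=\exp((\log t)\lambda)$. We pass to subsequences without comment.

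For suitable norms, $\log\|\rho_\gamma(g)\|=\chi_\gamma(\mu(g))$. Also $\gamma=c\chi_\gamma-c'\chi_{\gamma'}$ with $c,c'>0$, and
$$\|\mu(g_1gg_2)-\mu(g)\|\le\|\mu(g_1)\|+\|\mu(g_2)\|.$$

In types $BC_2$ and $G_2$ we have $w_0=-1$, and $f_\gamma$ is nonzero on $B^-wB^-$ exactly when $w\in\{w_0,w_0s_{\gamma'}\}$. In these types $f_\gamma$ is invariant under $U_{(\gamma')}$ on both sides, and $L_\gamma$ preserves its zero set. In type $A_2$, $f_\alpha f_\beta$ is nonzero exactly on $B^-w_0B^-$.

The next facts are standard consequences of the Jacobson–Morozov theorem and $\mathfrak{sl}_2$-theory (see [CM, Ch. 3]).

**2.2. Lemma.**

- *(a) For $0\ne X\in\mathfrak g_\delta$, the map $\operatorname{ad}X\colon\mathfrak g_\sigma\to\mathfrak g_{\sigma+\delta}$ is injective if $\sigma(\delta^\vee)\le-1$, and surjective if $\sigma(\delta^\vee)\ge-1$. If $\sigma(\delta^\vee)=-2$, then $(\operatorname{ad}X)^2$ is injective on $\mathfrak g_\sigma$.*
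- *(b) Let $u$ have neutral element $h$, and let $v$ lie in the sum of the eigenspaces of $\operatorname{ad}h$ with eigenvalue greater than $2$. Then $u+v$ is conjugate to $u$ under the unipotent group defined by the positive eigenspaces.*
- *(c) Let $\lambda\in\mathfrak a$ and $[\lambda,u]=ku\neq0$. Either $2\lambda/k$ is a neutral element for $u$, or $u$ is conjugate, under the centralizer of $\lambda$, to a root vector whose root is not proportional to $\lambda$. In the first case, $f_\gamma(\exp u)\ne0$ provided $w_0=-1$, $\lambda\in\mathfrak a^+$, $\gamma(\lambda)>0$ and $k>0$.*

For (c), choose the neutral element to commute with $\lambda$, and conjugate it into $\mathfrak a$. The last assertion holds because $\mathbb R\xi^\pm$ are the extreme eigenspaces of $\lambda$.

**2.3. Lemma.** *Let $g_n\to g$ in $G$.*

- *(a) If $f_\gamma(g)\ne0$ and $Y_n,Y_n'\in\mathfrak a^+$, then $\gamma(\mu(e^{Y_n}g_ne^{-Y'_n}))\ge\gamma(Y_n-w_0Y_n')-O(1)$.*

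*Now assume $w_0=-1$, $\lambda\in\mathfrak a^+$, $\gamma(\lambda)>0$ and $t_n\to\infty$. Put $h_n=t_n^\lambda g_nt_n^{-\lambda}$ and $d=\chi_\gamma(\lambda-s_\gamma\lambda)$.*

- *(b) If $t_n^d|f_\gamma(g_n)|\to\infty$, then $\gamma(\mu(h_n))\to\infty$.*
- *(c) Let $g\in B^-w_0s_\gamma B^-$. Suppose that $t_n^df_\gamma(g_n)$ is bounded, or that $g_n=g+O(t_n^{-\delta(\lambda)})$, where $\delta$ is the largest root in $\{\gamma,2\gamma\}$. Then $h_n\to\infty$ and $\gamma(\mu(h_n))$ is bounded.*

*Proof.* The coefficient $f_\gamma$ bounds $\|\rho_\gamma\|$ from below, and submultiplicativity bounds $\|\rho_{\gamma'}\|$ from above. Since $\gamma=c\chi_\gamma-c'\chi_{\gamma'}$, this gives (a). For (b), put $\lambda'=\lambda+s_\gamma\lambda\in\ker\gamma$. The same two bounds give
$$\chi_\gamma(\mu(h_n))-\chi_\gamma(\lambda')\log t_n\to\infty,\qquad \chi_{\gamma'}(\mu(h_n))\le\chi_{\gamma'}(\lambda')\log t_n+O(1).$$

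For (c), let $w$ represent $w_0s_\gamma$. The set $wNB^-$ is open, and $w\exp(\mathfrak n_{\gamma'})w^{-1}\subset N^-$. Hence $g_n=b_nwu_nb_n'$, with $b_n,b_n'$ bounded in $B^-$, $u_n\in U_{(\gamma)}$, and $u_n=e+O(\|g_n-g\|)$.

The function $u\mapsto f_\gamma(wu)$ has no zero on $U_{(\gamma)}\setminus\{e\}$, and conjugating $u$ by $t^\lambda$ multiplies it by $t^d$. So either hypothesis implies that $t_n^\lambda u_nt_n^{-\lambda}$ is bounded. Conjugation by $t_n^\lambda$ keeps $b_n$ and $b_n'$ bounded. Thus $h_n$ equals $t_n^\lambda wt_n^{-\lambda}=t_n^{\lambda'}w$, up to bounded factors on both sides. ∎

**2.4. Definition.** Let $\lambda\in\mathfrak a^+$ be integral, and let $\mathfrak h$ lie in the sum of the positive eigenspaces of $\operatorname{ad}\lambda$. Let $V_k$ consist of the degree-$k$ components of those elements of $\mathfrak h$ that have no component of lower degree. Then $\bigoplus V_k$ is a graded subalgebra, equal to $\lim_{t\to\infty}\operatorname{Ad}(t^{-\lambda})\mathfrak h$.

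Given $w_n\to\infty$ in $\mathfrak h$, with homogeneous components $w_n^{(k)}$, put $t_n=\sum_k|w_n^{(k)}|^{1/k}$. Then $\operatorname{Ad}(t_n^{-\lambda})w_n$ converges to a nonzero $w\in\bigoplus V_k$, which we call the *$\lambda$-limit*. Lemma 2.3(a) gives:

> **(2.5)** If $\gamma(\lambda)>0$ and $\gamma(\mu(\exp w_n))$ is bounded, then the $\lambda$-limit $w$ satisfies $f_\gamma(\exp w)=0$.

**2.6. Lemma.** *Each of (1), (2), (3) implies that $H$ meets the $\gamma$-wall.*

*Proof.* For (1), a computation in $\mathrm{SL}_2$ gives $\mu(\exp tu)=(\log t)c(u)+O(1)$.

For (2), the Toeplitz planes of $\mathfrak{sl}(3,\mathbb R)$ and $\mathfrak{so}(2,3)$ give Cartan-decomposition subgroups of the corresponding groups [OW, §1]. We check the same for $G_2(\mathbb R)$ after (6.3). Since $\mathfrak s\supset\mathfrak a$, they give Cartan-decomposition subgroups of $G$.

In (3), neither $\delta+\epsilon$ nor $\delta-\epsilon$ is a root, so the two copies of $\mathrm{SL}_2$ commute. Hence $\mu(\exp(s(X+Y')+s^kY))$ is $W$-conjugate to $(\log s)(\delta^\vee+k\epsilon^\vee)+O(1)$ for $k\ge2$. This direction is conjugate to the $\gamma$-wall for $k=2$ in type $BC_2$, and for $k=3$ in type $G_2$. ∎

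## 3. Explicit coordinates in type $BC_2$

In Sections 3–5, $G$ has type $BC_2$. Thus $\omega_\alpha=(1,0)$ and $\omega_\beta=(1,1)$. We write a typical element of $\mathfrak n$ as $w=\phi+y+x+q+\eta+p$. These six components have degrees $1,1,2,2,3,4$ for $\lambda=(2,1)$, and $2,1,3,2,4,6$ for $\lambda=(3,1)$.

Lemma 2.2(a) allows us to remove components by conjugation, with the following result.

> **(3.1)** An element $\eta+p$ with $\eta\ne0$ is conjugate to $\eta$, so it satisfies (1) for $\alpha$. A nonzero element $x+\eta+p$, with $x\ne0$ or $\eta=0$, is conjugate to $x$ or equals $p$, so it satisfies (1) for $\beta$. The same is true of $y+\eta+q$.

For $E=\mathfrak g_\gamma$, $\mathfrak g_{2\gamma}$ or $\mathfrak g_{(\gamma)}$, the Bruhat decomposition of $L_\gamma$ gives
$$\operatorname{Ad}(L_\gamma)E=\operatorname{Ad}(U_{(\gamma')})E\ \cup\ s_{\gamma'}E.\tag{3.2}$$
It also shows that two $L_\gamma$-conjugates of $E$ are equal or meet only in $0$.

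**3.3. Lemma.** *For $w\in\mathfrak n_\gamma$, we have $f_\gamma(\exp w)=0$ if and only if $w\in\operatorname{Ad}(L_\gamma)\mathfrak g_{(\gamma)}$.*

*Proof.* The function $f_\gamma$ vanishes on $U_{(\gamma)}\subset B^-\cup B^-s_\gamma B^-$, which proves one direction.

Let $P^-=L_\gamma B^-=K_LB^-$, where $K_L=K\cap L_\gamma$. As $|W|=8$, there are three $P^-$-double cosets. So a zero $n=\exp w\ne e$ lies in
$$P^-s_\gamma P^-\subset K_L(U_{(\gamma)}\cup\{s_\gamma\})P^-.$$
The open set $\exp(\mathfrak n_\gamma)P^-$ is $K_L$-invariant and does not contain $s_\gamma$. Hence $nP^-=kuk^{-1}P^-$ with $k\in K_L$ and $u\in U_{(\gamma)}$, and so $n=kuk^{-1}$. ∎

**3.4. Lemma.** *Let $(\delta,\epsilon)=(\beta,\alpha)$ or $(\alpha,2\beta)$, and let $0\ne E\in\mathfrak g_\epsilon$. Put $F(X)=(\operatorname{ad}X)^2E$ for $X\in\mathfrak g_\delta$. Then $|F(X)|=c|E||X|^2$ for a constant $c>0$. If $X\neq0$ and the polarization $F(X,X')$ vanishes, then $F(X')=(|X'|/|X|)^2F(X)$.*

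*Proof.* The vector $E$ is a lowest weight vector of weight $-2$ for the $\mathfrak{sl}_2$ through $X$ that is stable under the Cartan involution. This gives the norm. Now compare the coefficients of $s$ and $s^2$ in
$$|F(X)+s^2F(X')|^2=c^2|E|^2|X+sX'|^4.$$
We get $X\perp X'$ and $\langle F(X),F(X')\rangle=|F(X)||F(X')|$. ∎

Put $Q(y)=(\operatorname{ad}y)^2\phi$ and $D=(\operatorname{ad}\phi)^2q$. If $\phi\ne0$, then $x=[y',\phi]$ for a unique $y'\in\mathfrak g_\beta$, and $\mathfrak g_{\alpha+2\beta}=\ker(\operatorname{ad}\phi)\oplus[\mathfrak g_{2\beta},\phi]$. The Jacobi identity gives $[\phi,Q(y)]=0$ and
$$[\phi+y,\,x+q]=Q(y,y')+\bigl[\tfrac12[y,y']-q,\ \phi\bigr],\qquad [x,[y,\phi]]=-\tfrac12(\operatorname{ad}\phi)^2[y,y'].\tag{3.5}$$
Consequently:

> **(3.6)** If $\phi\neq0$ and $[\phi+y,[\phi+y,x+q]]=0$, then $q=\frac12[y,y']$ and $[x,[y,\phi]]=-D$.

Let $B=y+q$ or $B=\phi$, and let $A=w-B$. Then $A$ lies in a two-step nilpotent ideal, and the Campbell–Hausdorff formula gives exactly
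$$\exp w=e^{B/2}e^{C}e^{B/2},\qquad C=A+\tfrac1{24}[B,[B,A]]+\tfrac1{12}[A,[B,A]].$$
(Integrate $n^{-1}n'=e^{t\operatorname{ad}B}A$ over $[-\frac12,\frac12]$.) For the two choices of $B$, we obtain respectively
$$C_\alpha=\phi+x+\bigl(\eta+\tfrac1{24}Q(y)\bigr)+\bigl(p-\tfrac1{12}D+\tfrac16[x,[y,\phi]]\bigr),$$
$$C_\beta=y+x+q+\bigl(\eta-\tfrac1{12}Q(y)\bigr)+\bigl(p+\tfrac1{24}D-\tfrac1{12}[x,[y,\phi]]\bigr).$$
Note that $f_\gamma(\exp w)=f_\gamma(\exp C_\gamma)$.

**3.7. Lemma.** *If $\phi\ne0$ and $\eta=0$, then $f_\alpha(\exp w)=0$ if and only if*
$$Q(y')=\tfrac1{12}Q(y)\quad\text{and}\quad p=\tfrac1{12}D-\tfrac16[x,[y,\phi]].$$
*If these hold and $y\neq0$, then $\exp w\in B^-w_0s_\alpha B^-$.*

*Proof.* By Lemma 3.3 and (3.2), $f_\alpha$ vanishes exactly when, for some $q'\in\mathfrak g_{2\beta}$,
$$C_\alpha=\operatorname{Ad}(e^{y'+q'})\phi=\phi+x+\bigl([q',\phi]+\tfrac12Q(y')\bigr).$$
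Comparing components gives the two equations. In that case $\exp w=m_1e^\phi m_2$, where $m_1,m_2\in U_{(\beta)}$ have $\mathfrak g_\beta$-components $y/2\pm y'$. These are nonzero if $y\neq0$, because $|y'|^2=|y|^2/12$. So $\exp w$ lies in the cell of $s_\beta s_\alpha s_\beta=w_0s_\alpha$. ∎

Now suppose $y\ne0$. Write $x=[\psi,y]+x^*$ with $\psi\in\mathfrak g_\alpha$ and $[y,x^*]=0$. The Jacobi identity gives $[\psi,Q(y)]=[x,[y,\phi]]$. Conjugating $C_\beta$ by $e^{-\psi}$, we find
$$\exp w=e^{\phi/2+\psi}\exp(y+q+x^*+\eta^*+p^*)\,e^{\phi/2-\psi},$$
$$\eta^*=\eta-[\psi,q]-\tfrac1{12}Q(y),\qquad p^*=p-[\psi,\eta]+\tfrac12(\operatorname{ad}\psi)^2q+\tfrac1{24}D.\tag{3.8}$$

**3.9. Lemma.** *Let $\lambda=(k,1)$ with $k\in\{1,2\}$, and let $t=t_n\to\infty$. Suppose $w_n\in\mathfrak n$, and $\operatorname{Ad}(t^{-\lambda})w_n$ converges to an element with $y\ne0$. If $\beta(\mu(\exp w_n))$ is bounded, then the quantities attached to $w_n$ satisfy*
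$$x^*=O(t^{k-1}),\qquad\eta^*=O(t^k),\qquad p^*=O(t^{2k-2}).$$
*The converse holds if $\psi\ne\pm\phi/2$ for the limit.*

*Proof.* By Lemma 3.3 and (3.2), $f_\beta(\exp(y+q+x^*+\eta^*+p^*))$ vanishes only when $x^*=\eta^*=p^*=0$.

Write $\chi_\beta=c(e_1+e_2)$, so that $d=2c$ in Lemma 2.3. Conjugation by $s^{(1,0)}$ fixes $y$ and $q$. It multiplies $x^*,\eta^*,p^*$ by $s,s,s^2$, and $f_\beta$ by $s^d$. Hence, for the rescaled elements,
$$|f_\beta|\asymp(|x^*|+|\eta^*|+|p^*|^{1/2})^d.$$
So the three estimates say exactly that $t^df_\beta$ is bounded. Apply Lemma 2.3(b) and (c). In the converse, the exponential of the limit is $e^{\phi/2+\psi}e^{y+q}e^{\phi/2-\psi}$, which lies in the cell of $s_\alpha s_\beta s_\alpha=w_0s_\beta$. ∎

## 4. When is $\alpha$ bounded?

In this section, $\gamma=\alpha$.

**4.1. Proposition.** *Condition (4) implies that $H$ meets the $\alpha$-wall.*

*Proof.* Take $\phi,y$ from $u$, and $x,q$ from $v$. We may assume (1) fails. Then (3.1), applied to $[u,v]$, gives $[\phi+y,x+q]=0$. So $Q(y,y')=0$, and (3.6) applies.

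Rescale $v$ so that $|y'|^2=|y|^2/12$. By Lemmas 3.4 and 3.7, $g=\exp(\phi+y+x+q+D/4)$ lies in $B^-w_0s_\alpha B^-$. For $\lambda=(2,1)$, the subgroup $H$ contains
$$\exp(tu+t^2v+t^4D/4)=t^\lambda\bigl(g+O(t^{-1})\bigr)t^{-\lambda}.$$
Since $2\alpha$ is not a root, Lemma 2.3(c) applies. ∎

**4.2. Lemma.** *Suppose $\mathfrak h\subset\mathfrak n_\beta$ satisfies neither (1) nor (3). After conjugation in $L_\beta$, we have $V_1\subset\mathfrak g_{\alpha+\beta}$ and $V_2\subset\mathfrak g_{2\alpha+2\beta}$ for $\lambda=\omega_\beta$.*

*Proof.* By Lemma 2.2(b) and (c), $V_1\subset\operatorname{Ad}(L_\beta)\mathfrak g_\beta$ and $V_2\subset\operatorname{Ad}(L_\beta)\mathfrak g_{2\beta}$. By (3.2), an element $z\in V_2$ either lies in $\mathfrak g_{2\alpha+2\beta}$ or is conjugate under $U_{(\alpha)}$ into $\mathfrak g_{2\beta}$.

Suppose $V_1=0$. We may assume that $V_2$ contains some nonzero $p\in\mathfrak g_{2\alpha+2\beta}$. If a nonzero $z$ were of the second kind, then $p+z$ would have characteristic $(1,1)$, which is excluded.

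Suppose $V_1\ne0$. We may assume some $u\in\mathfrak h$ has $y_u=0$ and $x=x_u\ne0$. Assume $0\neq z\in V_2$ is of the second kind, and conjugate by $U_{(\alpha)}$ so that $z\in\mathfrak g_{2\beta}$. Conjugation by $\exp\mathfrak g_\beta$ and $\exp\mathfrak g_{\alpha+\beta}$ fixes $z$ and removes $\eta_u$ and $p_u$. This gives (3). Thus $V_2\subset\mathfrak g_{2\alpha+2\beta}$.

Finally, let $x_1+y_1\in V_1$ with $y_1\ne0$. Its bracket with $x$ lies in $V_2$, so $[y_1,x]=0$. Both $x_1+y_1$ and $x+x_1+y_1$ lie in $\operatorname{Ad}(U_{(\alpha)})y_1$, so $x=[\psi,y_1]$ for some $\psi\neq0$. Then $[y_1,x]=-(\operatorname{ad}y_1)^2\psi\ne0$, a contradiction. ∎

**4.3. Proposition.** *If $\mathfrak h\subset\mathfrak n$ satisfies none of (1)–(4), then $H$ avoids the $\alpha$-wall.*

*Proof.* By (2.5), it suffices to find $\lambda$ with $\alpha(\lambda)>0$, such that $f_\alpha\circ\exp$ has no zero on $\bigoplus V_k\setminus\{0\}$. Lemma 3.3 gives
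$$f_\alpha(\exp(x+q+p))=f_\alpha(\exp(x+p))\ne0\quad\text{whenever } x+p\ne0.\tag{4.4}$$

*Case 1. Assume $\phi=0$ on $\mathfrak h$.* By Lemma 4.2, we may assume that $y=0$ on $\mathfrak h$, and that every element with $x=0$ lies in $\mathfrak g_{2\alpha+2\beta}$. Take $\lambda=(2,1)$ and apply (4.4).

*Case 2. Assume $y=q=0$ on $\mathfrak h$.* Take $\lambda=\omega_\alpha$. By Lemma 3.3, a zero is an element of $V_1$ that is $L_\alpha$-conjugate into $\mathfrak g_{\alpha+2\beta}$. Its lift to $\mathfrak h$ satisfies (1), by (3.1).

In the remaining cases, $\mathfrak h$ contains an element with $\phi\ne0$ and $y+q\ne0$.

*Case 3. Assume $y=0$ on $\mathfrak h$.* Take $\lambda=(3,1)$. By (3.1), $V_4=0$, so $V_2$ is abelian. Hence every nonzero element of $V_2$ has $\phi\ne0$ and $q\ne0$. By (4.4) and Lemma 3.7, a zero has the form $\phi+q+D/12$ with $\phi+q\neq0$. Thus $D\in\mathfrak h$. By Lemma 2.2(b), a lift of $\phi+q$ is $N$-conjugate to $\phi+q$, and $N$ centralizes $D$. This gives (2).

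*Case 4. Assume $y\ne0$ somewhere on $\mathfrak h$.* Take $\lambda=(2,1)$, and fix $u_1\in V_1$ with both components nonzero. By (3.1), $V_3=0$, so $[V_1,V_2]=0$.

If $0\ne v\in V_1\cap\mathfrak g_\beta$, then $[v,[v,u_1]]\ne0$. If $0\ne v\in V_1\cap\mathfrak g_\alpha$, then $[u_1,[u_1,v]]\neq0$. Both are impossible, so every nonzero element of $V_1$ has both components nonzero. Also, $[u_1,V_2]=0$ implies that $x\ne0$ on $V_2\setminus\{0\}$.

By (4.4), a zero must have a nonzero component $\phi+y$ in $V_1$. Lemma 3.7 and (3.6) then give $x\ne0$ and $p=D/4$. This is (4). ∎

## 5. When is $\beta$ bounded?

In this section, $\gamma=\beta$.

**5.1. Proposition.** *Each of (5) and (6) implies that $H$ meets the $\beta$-wall.*

*Proof.* We may assume $\mathfrak h\cap\mathfrak g_{2\alpha+2\beta}=0$, since otherwise (1) holds. Then $\eta_z\neq0$ and $[\phi_u,\eta_z]=0$. (In (6), $\eta_z=0$ is also impossible, as we check below.)

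(5) By Lemma 2.2(b), we may assume $u=\phi+q$. Write $\eta_z=[\psi,q]$. Then $[\phi,[\psi,q]]=0$. By Lemma 3.4, we may rescale $z$ so that $|\psi|^2=|\phi|^2/12$ and $(\operatorname{ad}\psi)^2q=D/12$.

For $\phi+q+\eta_z$ we then have $C_\beta=q+\eta_z+D/24=\operatorname{Ad}(e^\psi)q$. Therefore
$$g=\exp(\phi+q+\eta_z)=e^{\phi/2+\psi}e^qe^{\phi/2-\psi}\in B^-w_0s_\beta B^-.$$
For $\lambda=(3,1)$, we have $\exp(t^2u+t^4z)=t^\lambda(g+O(t^{-2}))t^{-\lambda}$. Apply Lemma 2.3(c).

(6) Take $\phi$ from $u$ and $q$ from $v$. The second equation of (6) gives $[\phi,[\psi,q]]=0$, so $\psi\ne\pm\phi/2$. By Lemma 3.4, $(\operatorname{ad}\psi)^2q$ is a nonnegative multiple of $D$. The third equation then gives $[\psi,\eta_z]\ne0$, so $\psi$ and $\eta_z$ are nonzero.

For a constant $s$, put $w(t)=tu+(t^2+st)v+t^3z$. The equations of (6) and (3.8) give $x^*=O(t)$, $\eta^*=O(t^2)$, and $p^*=t^3(c_0+sc_1)+O(t^2)$. Here $c_0$ does not depend on $s$, and
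$$c_1=-[\psi,\eta_z]+\tfrac32(\operatorname{ad}\psi)^2q+\tfrac1{24}D=(\operatorname{ad}\psi)^2q\ne0.$$
As $\dim\mathfrak g_{2\alpha+2\beta}=1$, we can choose $s$ with $c_0+sc_1=0$. Apply Lemma 3.9. ∎

**5.2. Lemma.** *Suppose $\mathfrak h\subset\mathfrak n_\alpha$ does not satisfy (1). After conjugation in $L_\alpha$, we have $V_1\subset\mathfrak g_{\alpha+2\beta}$ and $V_2=0$ for $\lambda=\omega_\alpha$.*

*Proof.* Clearly $V_2=0$, so $V_1$ is abelian. By Lemma 2.2(b) and (c), $V_1\subset\operatorname{Ad}(L_\alpha)\mathfrak g_\alpha$. We may assume that $V_1$ contains a nonzero $\eta\in\mathfrak g_{\alpha+2\beta}$.

If $V_1\not\subset\mathfrak g_{\alpha+2\beta}$, then by (3.2) we may conjugate by $U_{(\beta)}$ so that $V_1$ also contains a nonzero $\phi\in\mathfrak g_\alpha$. Now $\phi+\eta\in\operatorname{Ad}(U_{(\beta)})\phi$ forces $\eta=[q,\phi]$ for some $q\neq0$. So $[\phi,\eta]=-D\ne0$, a contradiction. ∎

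**5.3. Proposition.** *If $\mathfrak h\subset\mathfrak n$ satisfies none of (1), (2), (5), (6), then $H$ avoids the $\beta$-wall.*

*Proof.* Suppose $w_n\to\infty$ in $\mathfrak h$, with $\beta(\mu(\exp w_n))$ bounded. Write $t=t_n$.

*Case 1. Assume $\phi=0$ on $\mathfrak h$.* Take $\lambda=\omega_\beta$. By (2.5) and Lemma 3.3, the $\lambda$-limit is $L_\beta$-conjugate into $\mathfrak g_{(\beta)}$. Its $V_1$-component is nonzero, since otherwise (1) holds. So we may assume that the limit has $y\ne0$.

Then $\psi$ is bounded along $w_n$. Lemma 3.9 shows that
$$\operatorname{Ad}(e^{-\psi})w_n=y+q+\eta^*+O(1),\qquad |y|\asymp t,\qquad\eta^*=O(t).$$
Thus $\lim w_n/|w_n|\in\mathfrak h$ is conjugate to a nonzero element $y+\eta+q$. We have $y\ne0$ if $|w_n|\asymp t$, and $y=\eta=0$ if $|w_n|/t\to\infty$. By (3.1), condition (1) holds.

*Case 2. Assume $y=q=0$ on $\mathfrak h$.* Lemma 5.2 reduces this to Case 1.

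In the remaining cases, $\mathfrak h$ contains an element with $\phi\ne0$ and $y+q\ne0$.

*Case 3. Assume $y=0$ on $\mathfrak h$.* Take $\lambda=(3,1)$. Then $V_3=V_6=0$ by (3.1), and $V_4=0$ because (5) fails. So $V_2$ is abelian, and its nonzero elements have $\phi\ne0$ and $q\neq0$. Lemma 2.2(c) now contradicts (2.5).

*Case 4. Assume $y\ne0$ somewhere on $\mathfrak h$.* Take $\lambda=(2,1)$. Let $\mathfrak h^k$ consist of the elements of $\mathfrak h$ with no component of degree less than $k$. We have $V_4=0$. So (3.6) applies to any $\phi+y\in V_1$ with $\phi\neq0$ and any $x+q\in V_2$. By (3.1), $q\ne0$ on $V_2\setminus\{0\}$. By (3.6), $x\neq0$ there as well.

Fix $\phi+y\in V_1$ with both components nonzero. Its bracket with a nonzero $\phi_1\in V_1\cap\mathfrak g_\alpha$ would be a nonzero element of $V_2$ with $q=0$. Its bracket with a nonzero $y_1\in V_1\cap\mathfrak g_\beta$ would have $y'=-y_1$ and $q=[y,y_1]$, whereas (3.6) gives $q=-\frac12[y,y_1]$. Again we would have $q=0$ and $x\neq0$. So every nonzero element of $V_1$ has both components nonzero.

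By (2.5), Lemma 3.3 and (3.2), the $\lambda$-limit of $w_n$ does not lie in $V_2+V_3$. So $|\phi|\asymp|y|\asymp t$ along $w_n$, and Lemma 3.9 gives
$$x^*=O(t),\qquad\eta^*=O(t^2),\qquad p^*=O(t^2).\tag{5.4}$$

Write $w_n=tu_n+v_n$, with $u_n$ bounded in $\mathfrak h$ and $v_n\in\mathfrak h^2$. Applying (3.6) to the leading terms of $u_n$ and $v_n$ gives
$$[\psi,Q(y)]=[x,[y,\phi]]=-D+O(t^3).$$
Since $V_4=0$, the component $p$ is a linear function of the others on $\mathfrak h$, so $p=O(t^3)$. Also $\psi=O(t)$. Eliminating $\eta$ from (3.8), we get
$$(\operatorname{ad}\psi)^2q-\tfrac14D=O(t^3).\tag{5.5}$$

*Subcase 4.1. Assume the $\lambda$-limit has no $V_2$-component.* Then $\psi=o(t)$. Since $|D|\asymp t^2|q|$, (5.5) gives $q=O(t)$. Hence $w_n=tu_n'+z_n$, with $u_n'\to u$ in $\mathfrak h$, $z_n\in\mathfrak h^3$, and $z_n/t^3\to z$.

By Lemma 2.2(b), we may conjugate by $N$ so that $u=\phi_u+y_u$. Lemma 3.9 also applies to the conjugated sequence, for which $x=o(t)$, $q=o(t)$ and $\psi=o(1)$. Now (3.8) and (5.4) give $\eta_z=\frac1{12}(\operatorname{ad}y_u)^2\phi_u$ and $p_z=0$. So $u$ and $z$ span a Toeplitz plane.

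*Subcase 4.2. Assume the $\lambda$-limit has a nonzero $V_2$-component.* The limit satisfies $x^*=\eta^*=p^*=0$. If $\dim\mathfrak g_{2\beta}=1$, this is (6).

Otherwise $\mathfrak g=\mathfrak{sp}(2,n)$ with $n\ge3$, since this is the only algebra of type $BC_2$ with $\mathfrak g_\beta\ne0$ and $\dim\mathfrak g_{2\beta}>1$. We use the quaternionic version of the matrices in [IW, §2]. Thus $\phi,\eta\in\mathbb H$, $x,y\in\mathbb H^{n-2}$ and $p,q\in\operatorname{Im}\mathbb H$, with
$$[\phi,y]=\phi y,\qquad[\phi,q]=\phi q,\qquad[y,x]=xy^\dagger,\qquad[\phi,\eta]=-2\operatorname{Im}(\phi\bar\eta).$$

By (5.5) and $p^*=0$, the limit satisfies $[\psi,\eta]=D/6$, so its $V_3$-component is nonzero. As $[V_1,V_3]=0$, both $V_1$ and $V_3$ are one-dimensional. After conjugation by $MAN$, we have $\mathfrak h=\mathbb Ru+\mathfrak h^2$ and $\mathfrak h^3=\mathbb Rz$. Here $\phi_u=1$, $y_u=(1,0,\dots,0)$, the other components of $u$ vanish, and $\eta_z=-1/12$.

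Write $w_n=tu+v_n$ with $v_n\in\mathfrak h^2$. Formula (3.8) becomes
$$\eta^*=\eta-\psi q+\tfrac1{12}t^3,\qquad p^*=p+2\operatorname{Im}(\psi\bar\eta)+\psi q\bar\psi+\tfrac1{12}t^2q.$$
The bracket $[u,v_n]\in\mathbb Rz$ has $\eta$-component $q+t\psi$ and $p$-component $2\operatorname{Im}\eta$. Hence $q=-t\operatorname{Im}\psi$ and $\operatorname{Im}\eta=O(t|\operatorname{Re}\psi|)$. We also have $|q|\asymp t^2$ and
$$\operatorname{Im}\eta^*=\operatorname{Im}\eta-(\operatorname{Re}\psi)q=O(t^2).$$
So $\operatorname{Re}\psi=O(1)$ and $\operatorname{Im}\eta=O(t)$.

Let $Y=\{q_v: v\in\mathfrak h^2\}$. Both $\operatorname{Im}\psi$ and $\psi q\bar\psi=|\psi|^2q$ belong to $Y$, so $p^*\equiv p+O(t^2)$ modulo $Y$. On the other hand, $p=t^3b_np_z+O(t^2)$, where $b_n$ has a nonzero limit. Now (5.4) implies $p_z\in Y$.

Choose $v\in\mathfrak h^2$ with $q_v=-4p_z$. The curve $t(u+v)+t^3z$ has $x^*=O(t)$, $\eta^*=O(t)$, and
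$$p^*=t^3\bigl(p_z+\tfrac14q_v\bigr)+O(t)=O(t).$$
By Lemma 3.9, $\beta\circ\mu$ is bounded along its exponential. Subcase 4.1 applies to this curve, and gives (2). ∎

This proves Theorem 1.6 in type $BC_2$.

## 6. The groups of types $A_2$ and $G_2$

**6.1. Proposition.** *In type $A_2$, if $H\subset N$ meets a wall, then (2) holds.*

*Proof.* Let $h=\exp(x+y+z)$, with $x\in\mathfrak g_\alpha$, $y\in\mathfrak g_\beta$ and $z\in\mathfrak g_{\alpha+\beta}$. In $\mathrm{SL}(3,\mathbb C)$, we have
$$\|h^{\pm1}\|\asymp1+|x|+|y|+\bigl|z\pm\tfrac12[x,y]\bigr|,\qquad e^{\alpha(\mu(h))}=\|h\|^2/\|h^{-1}\|,$$
and inversion interchanges $\alpha$ and $\beta$ (cf. [DT, §2]). Since $\|h^{-1}\|=O(\|h\|+|x||y|)$, this gives:

> **(6.2)** If $h\to\infty$ with $\alpha(\mu(h))$ or $\beta(\mu(h))$ bounded, then $|x|\asymp|y|\to\infty$, and $z\pm\frac12[x,y]=O(|x|)$ for one choice of sign.

The same holds over $\mathbb H$ and $\mathbb O$, because each $h$ is $M$-conjugate into $\mathrm{SL}(3,\mathbb C)$. Indeed, $M$ can make $x$ and $y$ real (over $\mathbb O$, by triality), and an automorphism of the division algebra then makes $z$ complex.

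On $\mathfrak h$, the component $z$ is within $O(|x|+|y|)$ of $\mathfrak h\cap\mathfrak g_{\alpha+\beta}$. Dividing by $|x|^2$ and passing to the limit, we find $x_0+y_0+z_0\in\mathfrak h$ with $0\ne[x_0,y_0]\in\mathfrak h$. Lemma 2.2(b) removes $z_0$, which gives (2). ∎

Now let $G=G_2(\mathbb F)$ with $\mathbb F=\mathbb R$ or $\mathbb C$, and put $\vartheta=3\alpha+2\beta$. We recall the nonzero nilpotent elements [CM]. Long root vectors and subregular elements have their characteristic on the $\alpha$-wall. Short root vectors have theirs on the $\beta$-wall. All others are regular.

We identify $\mathfrak n_\beta/\mathfrak g_\vartheta$ with the binary cubics. The root spaces of $\beta,\alpha+\beta,2\alpha+\beta,3\alpha+\beta$ correspond to $X^3,X^2Y,XY^2,Y^3$, and $\mathfrak g_\alpha$ acts by multiples of $Y\partial_X$. An element of $\mathfrak n_\beta$ with a nonzero cubic is subregular, a short root vector, or a long root vector, according as the cubic has three, two, or one distinct roots.

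In the seven-dimensional representation, a regular element of $\mathfrak g_\alpha+\mathfrak g_\beta$ is a Jordan block $J=\sum E_{i,i+1}$ in a suitable basis of weight vectors. Then $J^5=E_{16}+E_{27}$ spans $\mathfrak g_\vartheta$, and $\mathbb RJ+\mathbb RJ^5$ is a Toeplitz plane. The matrix $P=E_{15}-E_{37}$ spans $\mathfrak g_{3\alpha+\beta}$, and $[J,P]=-J^5$.

For $f_\alpha$ and $f_\beta$ we may use the upper-right entry and the upper-right $2\times2$ minor. On
$$\exp(J+RP+ZJ^5)=e^{J/2}(1+RP+ZJ^5)e^{J/2},$$
they take the values
$$f_\alpha=Z+\tfrac1{720},\qquad f_\beta=Z^2-\tfrac14R^2-\tfrac1{40}Z+\tfrac1{86400}.\tag{6.3}$$
For $R=0$, the polynomial $f_\beta$ has two positive roots, and $f_\alpha\ne0$ at both. By Lemma 2.3(c), the Toeplitz plane meets the $\beta$-wall. It meets the $\alpha$-wall because it contains $J^5$. This completes the proof of Lemma 2.6.

**6.4. Proposition.** *In type $G_2$, if $H\subset N$ meets the $\alpha$-wall, then (1) holds.*

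*Proof.* Suppose (1) fails, and let $z\ne0$ be central in $\mathfrak h$. Then $z$ is regular or a short root vector.

If $z$ is regular, we may assume $z=J$. Then $\mathfrak h\subset\mathbb FJ+\mathfrak g_\vartheta$ and $\mathfrak h\cap\mathfrak g_\vartheta=0$. Apply (2.5) and Lemma 2.2(c), with $\lambda=\omega_\alpha+\omega_\beta$.

Otherwise, we may assume $z\in\mathfrak g_{2\alpha+\beta}$. After conjugation in the centralizer of $z$,
$$\mathfrak h\subset\mathfrak g_\beta+\mathfrak g_{2\alpha+\beta}+\mathfrak g_{3\alpha+\beta}+\mathfrak g_\vartheta .$$
If $u\in\mathfrak h$ has a nonzero $\beta$-component, then $u+tz$ is subregular for large $t$, which is excluded. The nonzero elements of $\mathfrak g_{3\alpha+\beta}+\mathfrak g_\vartheta$ are long root vectors, so they are excluded too. Thus $\bigoplus V_k\subset\mathfrak g_{2\alpha+\beta}$ for $\lambda=\omega_\alpha$. Apply (2.5) and Lemma 2.2(c). ∎

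**6.5. Proposition.** *In type $G_2$, if $H\subset N$ meets the $\beta$-wall, then (1), (2) or (3) holds.*

*Proof.* Assume all three fail, and let $h_n=\exp w_n\to\infty$ in $H$, with $\beta(\mu(h_n))$ bounded. Let $z\ne0$ be central in $\mathfrak h$. If $z$ is subregular, its centralizer lies in a conjugate of $\mathfrak n_\beta$, so we may assume $\mathfrak h\subset\mathfrak n_\beta$. Otherwise, we may assume that $\mathfrak h\subset\mathfrak n$, and that $z$ is regular or lies in $\mathfrak g_\vartheta$.

*Case 1. Assume $\mathfrak h\subset\mathfrak n_\beta$.* Let $F_0+z_0\in V_1+V_2$ be the $\omega_\beta$-limit. It is a zero of $f_\beta\circ\exp$, so $F_0\ne0$. As (1) fails, the cubic $F_0$ has three distinct roots or a triple root.

Suppose the roots are distinct. Over $\mathbb C$, $F_0$ is a sum of two cubes $F_1+F_2$. These generate a Heisenberg algebra in a conjugate of the long-root $\mathfrak{sl}_3$. There $f_\beta$ is nonzero only on the open Bruhat cell, so $z_0=\pm\frac12[F_1,F_2]$. If $\mathbb F=\mathbb R$, then $F_1$ and $F_2$ are real: otherwise they would be complex conjugates, and their bracket would be imaginary. Lifting $F_0$ and applying Lemma 2.2(b), we obtain a Toeplitz plane in $\mathfrak h$.

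Suppose $F_0$ has a triple root. After conjugation, $F_0\in\mathfrak h\cap\mathfrak g_{3\alpha+\beta}$. Consider $u\in\mathfrak h$ with zero $\beta$-component.

- If its $(\alpha+\beta)$-component is nonzero, conjugation by $\exp\mathfrak g_\alpha$ and $\exp\mathfrak g_{2\alpha+\beta}$ fixes $F_0$ and moves $u$ into $\mathfrak g_{\alpha+\beta}+\mathfrak g_{3\alpha+\beta}$. This gives (3).
- If that component vanishes but the $(2\alpha+\beta)$-component does not, then (1) holds.

So the cubic $aX^3+3bX^2Y+3cXY^2+dY^3$ of $w_n$ satisfies $|b|+|c|=O(a)$ and $a=o(d)$. When $a\neq0$, its Hessian is proportional to
$$(ac-b^2)X^2+(ad-bc)XY+(bd-c^2)Y^2.$$
After division by $ad$, this converges to $Y(X+b_0Y)$ for some $b_0$. A cubic with distinct roots is a linear combination of the cubes of the two linear factors of its Hessian. Hence bounded elements of $L_\beta$ conjugate $w_n$ into $\mathfrak g_\beta+\mathfrak g_{3\alpha+\beta}+\mathfrak g_\vartheta$, with the first component negligible compared with the second. This also holds when $a=0$. By (6.2) in the long-root $\mathrm{SL}(3,\mathbb F)$, we have $\beta(\mu(h_n))\to\infty$, a contradiction.

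*Case 2. Assume some $u\in\mathfrak h$ has a nonzero $\alpha$-component.* The cubics of $\mathfrak h\cap\mathfrak n_\beta$ form a space invariant under a nonzero multiple of $Y\partial_X$, and none has exactly two distinct roots. So
$$\mathfrak h\cap\mathfrak n_\beta\subset\mathfrak g_{3\alpha+\beta}+\mathfrak g_\vartheta.$$

If the $\beta$-component vanishes on $\mathfrak h$, then $z\in\mathfrak g_\vartheta$, and $u$ is $N$-conjugate into $\mathfrak g_\alpha+\mathfrak g_\vartheta$. This gives (3). So $\mathfrak h$ contains a regular element.

Take $\lambda=\omega_\alpha+\omega_\beta$. Then $V_2=V_3=0$. So $V_1$ is abelian, and all its nonzero elements are regular.

Suppose the $\lambda$-limit has a nonzero $V_1$-component. Write it as $J+RP+ZJ^5$. Then $V_5$ contains $ZJ^5$ and $RJ^5$. It does not contain $J^5$, since otherwise Lemma 2.2(b) would give (2). Hence $R=cr$ and $Z=c\zeta$, with $r,\zeta$ real and $c\in\mathbb C\setminus\mathbb R$. By (6.3),
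$$\bigl(\zeta^2-\tfrac14r^2\bigr)c^2-\tfrac1{40}\zeta c+\tfrac1{86400}=0.$$
This is a nonzero real polynomial in $c$, of degree at most two. Its discriminant is
$$\bigl(\tfrac1{1600}-\tfrac1{21600}\bigr)\zeta^2+\tfrac1{86400}r^2\ge0.$$
So $c$ is real, a contradiction.

Therefore the limit is $RP+ZJ^5$, on which $f_\beta\circ\exp=Z^2$. So it is a nonzero multiple of $P$. Write
$$h_n=E\cdot(1+RP+ZJ^5),$$
where $\log E$ lies in a fixed complement to $\mathfrak h\cap\mathfrak n_\beta$ in $\mathfrak h$, and $R,Z$ now depend on $n$. With $s=|\log E|$, we have $s=o(t)$, $|R|\asymp t^4$ and $Z=o(t^5)$.

If $s$ is bounded, then $h_n$ is a bounded element times a long root element, so $\beta(\mu(h_n))\to\infty$. Hence $s\to\infty$. The entries of $E$ satisfy $E_{ij}=O(s^{j-i})$ and $|E_{23}|\asymp s$.

Put $T=|R|s+|Z|=o(t^5)$. Then $\|h_n\|=O(sT)$, and the entries of $h_n$ satisfy
$$h_{15}h_{27}-h_{17}h_{25}=R(Z-RE_{23})+o(RT),\qquad h_{16}h_{37}-h_{17}h_{36}=-RZ+o(RT).$$
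So $RT=O(\|\wedge^2h_n\|)$. The singular values satisfy $\sigma_1=\sigma_2\sigma_3$ and $e^{\beta\circ\mu}=\sigma_2/\sigma_3$. Thus, for some $c_0>0$,
$$e^{\beta(\mu(h_n))}=\frac{\|\wedge^2h_n\|^2}{\|h_n\|^3}\ge c_0\frac{|R|^2}{s^3T}\to\infty,$$
a contradiction. ∎

The proof of Theorem 1.6 is complete. For its last sentence, use 1.4(2), and note that a unipotent one-parameter subgroup cannot meet both walls. Corollary 1.7 follows from the theorem and Proposition 6.1.

## 7. Subgroups that are not contained in $N$

We now prove Theorem 1.8. Put $X=\lambda+\nu$ and $U=\exp\mathfrak u$. A *weight* means an eigenvalue of $\operatorname{ad}\lambda$.

Let $\mathcal W$ be the union of the $W$-translates of the lines $\ker\kappa$, for $\kappa\in\Theta$. Then $H$ meets the $\gamma$-wall exactly when $\mu(h_n)$ stays near $\mathcal W$ for some $h_n\to\infty$ in $H$. (In type $A_2$, inversion interchanges the two walls.)

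Let $S$ be the component of $\mathfrak a\setminus\mathcal W$ that meets $\mathfrak a^+$. It is an open sector, of angle $\pi/2$ in type $BC_2$ and $\pi/3$ otherwise. Its bisector is the only root direction in $S$, and $\pm W$ permutes the components of $\mathfrak a\setminus\mathcal W$. Let $\Omega$ be the set where $f_\kappa\ne0$ for all $\kappa\in\Theta$. A cell $B^-wB^-$ lies in $\Omega$ exactly when $-wS=S$.

**7.1. Lemma.** *Let $\omega$ be a root with $\omega(\lambda)=0$ and $\nu\in\mathfrak g_{(\omega)}$. Let $\delta$ be a root with $\delta(\lambda)>0$ and $\omega(\delta^\vee)>0$. Let $g$ range over a compact subset of $U_{(\delta)}\setminus\{e\}$ centralized by $\nu$. For $s\ge t\ge0$, put $Y=(s-t)\lambda+t\delta(\lambda)\delta^\vee$, with orthogonal projection $Y_0$ on $\mathbb R\lambda$.*

*Then $\mu(e^{sX}ge^{-tX})$ is, up to $O(1)$, $W$-conjugate to a point*
$$Y_0+r\omega^\vee=Y+O(\log(2+s)).$$
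*Here $r\ge0$ is continuous in $(s,t)$. If $\nu\ne0$, then $r\to\infty$ as $s\to\infty$.*

*Proof.* Write $g=n_1s_\delta bn_2$, with $n_1,n_2\in U_{(-\delta)}$ and $b\in MA$ bounded. The element $e^{s\lambda}n_1e^{-s\lambda}$ is exponentially close to $e$, so it stays bounded under conjugation by $e^{(s-t)\nu}$. Hence $e^{sX}ge^{-tX}$ equals $e^{(s-t)\nu}e^Y$, up to bounded factors on both sides.

Take the Cartan decomposition of this element in the centralizer of $\lambda$, whose semisimple part has real rank one. The last assertion holds because $\omega(Y)+(s-t)|\nu|\to\infty$. ∎

**Proof of Theorem 1.8.**

*Sufficiency.* Let $h\to\infty$ in $H$. The weights are positive, so conjugation by $e^{-sX}$ contracts $U$. After possibly inverting $h$, we can therefore write $h=e^{sX}ge^{-tX}$ with $s\ge t\ge0$ and $s\to\infty$. Here either $t=0$ and $g\in U$ is bounded, or $\log g$ lies on the unit sphere of $\mathfrak u$. In the first case, $h$ is a bounded distance from $e^{s\lambda}e^{s\nu}$, whose Cartan projection moves away from $\mathcal W$ under either (a) or (b).

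Consider the second case. Under (a), Lemma 2.3(a) gives $\kappa(\mu(h))\ge cs-O(\log s)$ for some $c>0$ and all $\kappa\in\Theta$.

Under (b), $\nu$ centralizes $\mathfrak g_{(\delta)}$, and $\delta$ bisects $S$. Apply Lemma 7.1 with $\omega$ proportional to $\kappa$. The point $Y_0+r\omega^\vee$ moves away from the boundary ray $\mathbb R^+\lambda$, because $r\to\infty$. It moves away from the other boundary ray, because $Y$ lies between $\lambda$ and the bisector.

*Necessity.* Assume that $H$ avoids the $\gamma$-wall. Conjugate so that $\lambda\in\mathfrak a^+$. If $\nu\neq0$, arrange also that $\nu\in\mathfrak g_{(\omega)}$, where $\omega\in\{\alpha,\beta\}$ vanishes on $\lambda$. Every nonzero weight space of $\mathfrak u$ contains a nonzero vector that commutes with $\nu$.

We first exclude the weight $0$. Let $v\ne0$ have weight $0$ and commute with $\nu$. Then $v$ and $\nu$ lie in one conjugate of $\mathfrak g_{(\omega)}$, where $\omega$ is the simple root vanishing on $\lambda$. Up to $W$, the Cartan projections of the elements $e^{sX}e^{\tau v}$ include the points $s\lambda+r\omega^\vee$ for all $r\geq C\log s$, when $s$ is large. The subgroup $\exp\mathbb Rv$ gives the direction $\omega^\vee$. Since the components of $\mathfrak a\setminus\mathcal W$ have angle at most $\pi/2$, we reach $\mathcal W$. So the weight $0$ does not occur.

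We also use the following observation.

> **(7.2)** Suppose $\lambda\in S$. Then $\mathfrak u$ cannot contain weight vectors $v^+$ and $v^-$, of positive and negative weight, such that $\exp v^+\in\Omega$ and $\exp v^-$ lies in the corresponding set for the opposite chamber.

Indeed, a power of $\rho_\gamma(v^+)$ would map $\mathbb R\xi^-$ onto $\mathbb R\xi^+$, and a power of $\rho_\gamma(v^-)$ would map it back. This contradicts Engel's theorem.

*Case 1. Assume $\nu=0$.* Then $\lambda\in S$. Let $g\ne e$ lie in the positive-weight part of $U$, say $g\in B^-wB^-$. Then $w\lambda\ne\lambda$, because $g$ is not in the parabolic subgroup of nonpositive weights.

For $s,t\ge0$, $\mu(e^{s\lambda}ge^{-t\lambda})$ is $W$-conjugate to $s\lambda-tw\lambda+O(1)$. The segment from $\lambda$ to $-w\lambda$ does not contain $0$, so it must miss $\mathcal W$. Thus $g\in\Omega$.

The same argument applies to the negative weights. By (7.2), only one sign occurs. This gives (a).

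From now on, assume $\nu\ne0$. Let $v\in\mathfrak u$ be a nonzero weight vector that commutes with $\nu$, and choose a neutral element $h_v$ that commutes with $\lambda$.

Suppose $h_v$ is not proportional to $\lambda$. Then it defines a minimal parabolic subgroup of the centralizer of $\lambda$. Its Lie algebra contains $\nu$, because $\nu$ centralizes $v$, so it is the standard one. Hence $v$ is $U_{(\omega)}$-conjugate into some $\mathfrak g_\delta$ with $\omega(\delta^\vee)>0$.

If the weight of $v$ is positive, Lemma 7.1 and the intermediate value theorem show that $H$ reaches every ray strictly between $\lambda$ and $\delta^\vee$, arbitrarily far out and up to bounded error. It also reaches the ray of $\delta^\vee$. Therefore:

> **(7.3)** The sector from $\lambda$ (excluded) to $\delta^\vee$ (included) misses $\mathcal W$. For a negative weight, the same holds with $-\lambda$ in place of $\lambda$.

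*Case 2. Assume $\lambda\in S$.* Then $w_0=-1$ and $\lambda$ bisects $S$, so (7.3) is impossible. Hence every such $v$ has $h_v$ proportional to $\lambda$. By Lemma 2.2(c) and (7.2), we may assume that all weights are positive, so $\mathfrak u\subset\mathfrak n_\gamma$.

In type $BC_2$, a zero of $f_\gamma$ on $U\setminus\{e\}$ is conjugate into $U_{(\gamma)}$, by Lemma 3.3. Its logarithm would satisfy (1). So there is no such zero.

In type $G_2$, consider a weight space of $\mathfrak n_\gamma$ that is not a single root space. Every nonzero vector in it that commutes with $\nu$ is a root vector for a root not proportional to $\lambda$. So $\mathfrak u$ lies in the root space proportional to $\lambda$, and Lemma 2.2(c) applies. In both types, (a) holds.

*Case 3. Assume $\kappa(\lambda)=0$ for some $\kappa\in\Theta$.* Now $h_v$ cannot be proportional to $\lambda$, since $v$ would satisfy (1). By (7.3), the root of $v$ is proportional to the bisector $\delta$ of $S$ if the weight is positive, and to $\delta'=-s_\kappa\delta$ if it is negative.

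In type $G_2$ with $\gamma=\alpha$, we have $\delta=2\alpha+\beta$. No nonzero vector of $\mathfrak g_\delta$ or $\mathfrak g_{\delta'}$ commutes with a nonzero vector of $\mathfrak g_\alpha$, so this case does not occur. In the other cases, $\delta$ is as in the table, and $U_{(\kappa)}$ centralizes $\mathfrak g_{(\delta)}$ and $\mathfrak g_{(\delta')}$. So $v$ itself lies in one of these two spaces.

In type $BC_2$, Lemmas 4.2 and 5.2 show that a graded subalgebra of $\mathfrak n_{\gamma'}$ whose group avoids the $\gamma$-wall lies in one $L_{\gamma'}$-conjugate of $\mathfrak g_{(\delta)}$. So the positive-weight part of $\mathfrak u$ lies in $\mathfrak g_{(\delta)}$, and likewise the negative-weight part lies in $\mathfrak g_{(\delta')}$. They cannot both be nonzero. Otherwise, a reflection would carry a root vector from each into $\mathfrak g_{(\delta)}$ and $\mathfrak g_{(s_\kappa\delta)}$, and the subalgebra that they generate would contradict the same statement. So (b) holds.

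In types $A_2$ and $G_2$, the bracket of nonzero vectors of $\mathfrak g_\delta$ and $\mathfrak g_{\delta'}$ is a nonzero vector of weight $0$. So we may assume that all weights are positive, and then $\mathfrak u\subset\mathfrak g_{\delta-\kappa}+\mathfrak g_\delta$.

If $\mathfrak u\not\subset\mathfrak g_\delta$, conjugate by $U_{(\kappa)}$ so that $\mathfrak u$ contains a nonzero $v\in\mathfrak g_{\delta-\kappa}$. Then $X$, $v$ and $[\nu,v]$ lie in a copy of $\mathfrak{sl}(3,\mathbb R)$ that contains $\mathfrak a$, and $H$ contains the elements
$$\begin{pmatrix}e^t&te^t&0\\0&e^t&te^t\\0&0&e^{-2t}\end{pmatrix}.$$
Their two largest singular values are comparable, so $H$ meets the wall. Hence $\mathfrak u\subset\mathfrak g_\delta$, and (b) holds. ∎

## 8. An exponent that depends on $n$

Let $G=\mathrm{SU}(2,m+2)$ and $\rho(h)=h\wedge h$. We use the coordinates of [IW, §2], in which $q=i\mathsf y$ and $p=i\mathsf x$. Let $\mathfrak h_m$ be the subalgebra defined by
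$$\phi=0,\quad\mathsf x=0,\quad\eta\in\mathbb C,\quad x=(x_1,\dots,x_m)\in\mathbb R^m,\quad y=(0,x_1,\dots,x_{m-1}),\quad\mathsf y=x_m.$$

If $x\ne0$ and $x,y$ are dependent, then $y=0$ and $\mathsf y|x|^2\ne0$. So $\mathfrak h_m$ satisfies the hypotheses of [IW, Thm. 6.1(7)], in the numbering of the arXiv version. That statement would give $\|h\|^{3/2}=O(\|\rho(h)\|)$ on $H_m=\exp\mathfrak h_m$. This is false for $m\ge2$.

**8.1. Proposition.** *We have*
$$\liminf_{h\to\infty,\ h\in H_m}\frac{\log\|\rho(h)\|}{\log\|h\|}=1+\frac1{m+1}.$$

*Proof.* Put $R=|x|$, and write $y=\varepsilon x+y_\perp$ with $y_\perp\perp x$ and $|\varepsilon|\le1$. The upper-right minor of $h$ is
$$\Delta=-|\eta|^2-\tfrac14R^2|y_\perp|^2+iR^2\bigl(\tfrac12x_m-\varepsilon\operatorname{Im}\eta\bigr).$$
If $|\eta|\ge R^2$, then $|\Delta|\gtrsim\|h\|^2$. So assume $|\eta|<R^2$, in which case $\|h\|\asymp R^2$.

The shift $x\mapsto y$ has vanishing $m$th power, so $|\varepsilon|^mR\le m|y_\perp|$. If $|x_m|\le R/2$, then $|y|\asymp R$, and hence $|y_\perp|\asymp R$ and $|\Delta|\gtrsim R^4$. Otherwise, either $|\operatorname{Im}\Delta|\ge R^3/8$ or $|\varepsilon\eta|\ge R/8$. Therefore
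$$|\Delta|\gtrsim\min\bigl(R^3,\ R^2\varepsilon^{-2}+R^4\varepsilon^{2m}\bigr)\gtrsim R^{2+2/(m+1)}.$$

For the reverse inequality, take $r\to\infty$ and put
$$s=r^{1/(m+1)},\qquad x=r(s^{1-m},\dots,s^{-1},1),\qquad\eta=irs/2.$$
Conjugation by a bounded element of $\exp\mathfrak g_{-\alpha}$ replaces $y$ by $y-x/s=(-s,0,\dots,0)$, and $\mathsf y$ by $\mathsf y-2s^{-1}\operatorname{Im}\eta=0$. It does not change $x$, $\eta$ or $\mathsf x$. The resulting group element is $aga^{-1}$, where $g$ is bounded and
$$a=\operatorname{diag}(r,s,1,\dots,1,s^{-1},r^{-1}).$$
Hence $\|\rho(h)\|=O(r^2s^2)$, while $\|h\|\asymp r^2$. ∎

The exponent is still greater than $1$, as Proposition 5.3 requires that $H_m$ avoid the $\beta$-wall. So the correction changes the table of Cartan projections in [IW], but not the list of Cartan-decomposition subgroups.

## References

[B] Y. Benoist, *Actions propres sur les espaces homogènes réductifs*, Ann. of Math. **144** (1996), 315–347.

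[CM] D. H. Collingwood and W. M. McGovern, *Nilpotent Orbits in Semisimple Lie Algebras*, Van Nostrand Reinhold, 1993.

[DT] S. Douba and K. Tsouvalas, *On regular subgroups of $\mathrm{SL}_3(\mathbb R)$*, arXiv:2306.11262.

[IW] A. Iozzi and D. Witte, *Cartan-decomposition subgroups of $\mathrm{SU}(2,n)$*, J. Lie Theory **11** (2001), 505–543; arXiv:math/0007039.

[KL] M. Kapovich and B. Leeb, *Relativizing characterizations of Anosov subgroups, I*, arXiv:1807.00160.

[Kb] T. Kobayashi, *Criterion for proper actions on homogeneous spaces of reductive groups*, J. Lie Theory **6** (1996), 147–163.

[OW] H. Oh and D. Witte Morris, *Cartan-decomposition subgroups of $\mathrm{SO}(2,n)$*, Trans. Amer. Math. Soc. **356** (2004), 1–38; arXiv:math/9902049.

[R] K. Rietsch, *Totally positive Toeplitz matrices and quantum cohomology of partial flag varieties*, J. Amer. Math. Soc. **16** (2003), 363–392.
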